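# Classification of potentials with convergent Schwinger–DeWitt expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** All analytic potentials in one dimension with convergent Schwinger–DeWitt expansion are determined. They are the functions $-2(\log\tau)''$, where $\tau$ is a Fredholm determinant built from an arbitrary entire function of at most order two and finite type. It follows that, unless $W$ is a polynomial of degree at most two, the expansion for $gW$ can converge only at discrete charges $g$ proportional to $m(m+1)$ with integer $m$. The potentials admitting infinitely many such charges lie in three explicit families. In any dimension, convergence forces each non-isotropic pole of order at most two to be a hyperplane with trivial monodromy. For potentials of many-body type this condition is also sufficient. In particular, the expansion for the elliptic Calogero–Moser system converges for all times at integer coupling parameters, and is not convergent otherwise.

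**Key words:** heat kernel, Schrödinger equation, convergence, trivial monodromy, quantization of charge.

## 1 Introduction

Most series used in quantum theory diverge, and the short-time expansion of the evolution kernel [Schwinger 1951, DeWitt 1965] is normally no exception. Its coefficients obey factorial upper bounds [Osborn 1983, Li 2026], and for certain potentials it is Borel summable [Hargé 2013]. Such estimates do not tell when the factorial contributions cancel.

Cancellation does occur. It was shown in [Slobodenyuk 1996, 1998] that the expansion converges at a discrete set of charges $g$ for $-g/\cosh^2x$, $g/x^2$, $g/\sinh^2x$, $g/\sin^2x$ and $ax^2+g/x^2$. In [Slobodenyuk 1997] it was argued that only quadratic potentials remain if $g$ is treated as an independent variable. Finding the other potentials with convergence at a fixed charge was left as a problem.

Later work has clarified when the expansion terminates. On the line this happens exactly for the decaying rational solutions of the KdV hierarchy [Iliev 2005]. In several dimensions it happens for rational locus potentials, and the converse holds when the coefficients are rational [Berest 1998, Chalykh 1999]. The locus conditions express triviality of the monodromy at the poles [Duistermaat 1986]. These algebraic results do not decide the convergence of an infinite series.

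This paper solves the convergence problem on the line, assuming only that the potential is analytic near one point (Sec. 3). In any dimension we derive the locus conditions from convergence (Sec. 4) and prove the converse for many-body potentials (Sec. 5). Sec. 6 gives explicit lists and shows that the discreteness of the charge, observed earlier in examples, holds for every non-quadratic potential on the line.

## 2 The method

We work in $\mathbb C^d$ with the bilinear form $(x,y)=\sum x_iy_i$, the square $x^2=(x,x)$ and the Hermitian norm $|x|$. Let $L=-\Delta+V(x)$, where $V$ is analytic and may be complex. The formal kernel of $e^{-tL}$ is
$$\Phi=(4\pi t)^{-d/2}e^{-(x-y)^2/4t}F,\qquad F(t;x,y)=\sum_{n\ge0}a_n(x,y)t^n. \tag{2.1}$$
In [Slobodenyuk 1998] the Hamiltonian is $L/2$, the time is $-2it$, and $\lambda$ is our $m+1$. We call the expansion *convergent* if $|a_n(x,y)|\le C^n$ for $x,y$ in a complex neighbourhood of some point. The letters $C,c$ denote varying positive constants.

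With $E=(x-y,\nabla_x)$, the heat equation gives
$$a_0=1,\qquad (n+E)a_n=-La_{n-1}. \tag{2.2}$$
This recursion has only one solution holomorphic at $x=y$, because $n+E$ multiplies terms of degree $j$ in $x-y$ by $n+j$. If $V$ is holomorphic in a convex domain $B$, the solution on $B\times B$ is
$$a_n(x,y)=-\int_0^1 s^{n-1}(La_{n-1})(y+s(x-y),y)\,ds. \tag{2.3}$$
It is symmetric in $x,y$ [Moretti 1999].

Take $n$ nested convex compact sets in $B$, with gaps of order $1/n$. By Cauchy's inequality, step $j$ of (2.3) costs a factor $Cn^2/j$. Hence on compact subsets of $B\times B$
$$|a_n|\le C^n n!. \tag{2.4}$$

Following [Hadamard 1923], we form the series
$$U(x,y,\omega)=\sum_{n\ge0}a_n(x,y)\frac{(\omega-(x-y)^2)^n}{4^n\,n!}. \tag{2.5}$$
By (2.4) it converges for $\omega$ near $(x-y)^2$. The series $F$ converges for $|t|<T$ exactly when $U$ is entire in $\omega$ of exponential type at most $1/4T$. Termwise differentiation and (2.2) give
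$$(\mathcal D+L)U=0,\qquad \mathcal D=4\omega\partial_\omega^2+(4-2d)\partial_\omega . \tag{2.6}$$

We need two ways of carrying information from one point to another. For the first, note that the functions $n^{-1}\log(|a_n|/n!)$ are subharmonic on $B\times B$ and locally uniformly bounded above. Such a sequence either tends to $-\infty$ uniformly on compact sets or has a subsequence converging in $L^1_{\rm loc}$ [Hörmander 1983, Theorem 4.1.9]. The latter is impossible if it tends to $-\infty$ on an open subset. A chain of overlapping balls now gives the following.

**Lemma 1.** *Let $V$ be holomorphic in a connected domain, and let the expansion converge near one of its points. Then, for every convex subdomain $B$, the function $U$ is holomorphic on $B\times B\times\mathbb C$.*

For the second, write $x=(z,\xi)\in\mathbb C\times\mathbb C^{d-1}$ in orthonormal coordinates. Equation (2.6) becomes
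$$U_{zz}=(\mathcal D-\Delta_\xi+V)U.$$
Let $\|\cdot\|_{r,\rho}$ be the supremum over $|\xi|\le r$, $|\omega|\le\rho^2$. Cauchy's inequality, with radius $2\rho\epsilon+\epsilon^2$ in $\omega$, gives
$$\|(\mathcal D-\Delta_\xi)f\|_{r,\rho}\le C_d\,\epsilon^{-2}\|f\|_{r+\epsilon,\rho+\epsilon}.$$

Solve the Cauchy problem in $z$ by iteration along a path of length less than $l$, on which $|V|\le M$. In the $j$-th term take $\epsilon=\kappa l/j$. Its $(r,\rho)$-norm is then at most
$$\frac{l^{2j}}{(2j)!}\Big(\frac{C_dj^2}{\kappa^2l^2}+M\Big)^j$$
times $\|U\|+l\|U_z\|$, taken at the initial point in the norm $(r+\kappa l,\rho+\kappa l)$. For large $\kappa=\kappa(d)$ these factors have a finite sum, independent of $\rho$. This proves the second lemma.

**Lemma 2.** *Let $V$ be holomorphic for $z$ near such a path and $|\xi|<r+\kappa l$. Suppose the Cauchy data of a solution of (2.6) are holomorphic for these $\xi$ and entire in $\omega$. Then the solution continues along the path for $|\xi|<r$ and stays entire in $\omega$. For $d=1$ its exponential type in $\omega$ does not exceed that of the data, locally uniformly in $z$.*

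## 3 Arbitrary potential in one dimension

Let $d=1$ and let $V$ be analytic near $0$. We shall reconstruct $V$ from the two series examined in [Slobodenyuk 1998],
$$B_0(t)=F(t;0,0),\qquad B_1(t)=\partial_xF(t;0,0).$$
The function $R(x,y,s)=U(x,y,s^2)$ equals $1$ for $s=x-y$ and satisfies
$$R_{xx}-R_{ss}=V(x)R. \tag{3.1}$$
Put $u(s)=R(0,0,s)$ and $v(s)=R_x(0,0,s)$. These functions are even, with $u(0)=1$ and $v(0)=0$. They arise from $B_0,B_1$ on replacing $t^n$ by $s^{2n}/(4^nn!)$.

For $0<T\le\infty$, let $\mathcal E_T$ consist of the entire functions that are $O(e^{|s|^2/4T'})$ for every $T'<T$. Then $B_0,B_1$ converge for $|t|<T$ exactly when $u,v\in\mathcal E_T$.

The class $\mathcal E_T$ is closed under differentiation. It is also closed under the convolution
$$f*g(s)=\int_0^sf(s')g(s-s')\,ds',$$
since $|s'|^2+|s-s'|^2\le|s|^2$ on the segment of integration. For the same reason, convolution with $g\in\mathcal E_T$ has norm $O(1/\mu)$ in the supremum norm with weight $e^{-|s|^2/4T'-\mu|s|}$. Taking $\mu$ large, we see that the solution of a Volterra equation $h+g*h=f$ with $f,g\in\mathcal E_T$ lies in $\mathcal E_T$.

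**A family of potentials.** Let $p$ be analytic near $0$, with $p(0)=0$. For small $x>0$ and $0\le s\le x$, consider the equation of [Gelfand 1951]
$$K(x,s)+P(x,s)+\int_0^xK(x,z)P(z,s)\,dz=0, \tag{3.2}$$
where $P(x,s)=\frac12[p(x+s)-p(|x-s|)]$. Rescaling $[0,x]$ to $[0,1]$ turns the integral operator into the operator $\mathbf P_x$ with kernel
$$\frac x2\Big[p\big(x(\theta+\theta')\big)-p\big(x|\theta-\theta'|\big)\Big],\qquad 0\le\theta,\theta'\le1. \tag{3.3}$$
This kernel is holomorphic in $x$ and vanishes at $x=0$. So (3.2) has a unique solution, and $K(x,x\theta)$ is holomorphic in $x$ near $0$. Define
$$\tau(x)=\det(1+\mathbf P_x),\qquad V_p=2\frac{d}{dx}K(x,x)=-2(\log\tau)''. \tag{3.4}$$
The last equality holds because $-K(x,x)$ is the resolvent kernel at the endpoint, which equals $(\log\tau)'$; compare [Dyson 1976].

We have $P_{xx}=P_{ss}$ in the sense of distributions, and $P(0,s)=K(x,0)=0$. Apply $\partial_x^2-\partial_s^2$ to (3.2) and integrate by parts twice. The result says that $K_{xx}-K_{ss}-V_pK$ solves the homogeneous equation, so it vanishes. Consequently the operator $\mathcal Kf(x)=f(x)+\int_0^xK(x,z)f(z)\,dz$ satisfies
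$$(\partial_x^2-V_p)\mathcal Kf=\mathcal Kf''\qquad\text{when } f(0)=0.$$
This classical computation does not require $p$ to be real.

**Relation between $p$ and the heat coefficients.** Let $V=V_p$ and $r=p'$. Up to normalization, $r$ is the $A$-amplitude of [Simon 1999]. Apply $\mathcal K$, in the variable $x$, to $\frac12[p(s+x)-p(s-x)]$. The result $w(x,s)$ is holomorphic near the origin and solves (3.1). Using (3.2) at $s=x$ for the last identity, we get
$$w(0,s)=0,\qquad w_x(0,s)=r(s),\qquad w(x,x)=-K(x,x)=-\tfrac12\int_0^xV .$$

For an analytic function $f$ put
$$Z_f(x,s)=f(s-x)+\int_x^sw(x,s')f(s-s')\,ds'.$$
Under $\partial_x^2-\partial_s^2$ the boundary terms of the integral add up to $-2f(s-x)\frac{d}{dx}w(x,x)=Vf(s-x)$. Thus $Z_f$ solves (3.1), and
$$Z_f(0,s)=f,\qquad Z_f(x,x)=f(0),\qquad \partial_xZ_f(0,s)=-f'+r*f .$$

A holomorphic solution of (3.1) that vanishes on $x=0$ and on $s=x$ is zero. Indeed, its lowest homogeneous part has the form $c_1(s-x)^n+c_2(s+x)^n$ and vanishes on both lines. Now $R_y(0,0,s)=v$ by symmetry, and $R_y(x,0,x)=\frac x2a_1(x,0)=w(x,x)$. Therefore
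$$R(x,0,s)=Z_u,\qquad R_y(x,0,s)=w+Z_v.$$
Differentiation at $x=0$ yields
$$r*u=u'+v,\qquad R_{xy}(0,0,s)=r-v'+r*v. \tag{3.5}$$

The first relation can be solved in either direction. Its derivative is a Volterra equation for $r$:
$$r+u'*r=u''+v'. \tag{3.6}$$
If $r_e,r_o$ are the even and odd parts of $r$, separation by parity gives
$$u=1+1*r_e*u,\qquad v=r_o*u. \tag{3.7}$$
Hence $p\leftrightarrow(u,v)$ is a bijection between germs with $p(0)=0$ and pairs of even germs with $u(0)=1$, $v(0)=0$. It preserves $\mathcal E_T$ in both directions.

Every analytic $V$ is some $V_p$. Indeed, by (2.2), $a_n(0,0)$ and $\partial_xa_n(0,0)$ are nonzero multiples of $V^{(2n-2)}(0)$ and $V^{(2n-1)}(0)$, plus polynomials in lower derivatives. So $(u,v)$ determines $V$, and $V=V_p$ for the $p$ found from (3.6).

**Convergence at all points.** Suppose $p\in\mathcal E_T$. Then $\tau$ is entire and $V$ is meromorphic in $\mathbb C$. By (3.5) and (3.7), the four functions $R,R_x,R_y,R_{xy}$ at $x=y=0$ lie in $\mathcal E_T$.

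Apply Lemma 2 in $x$ to $U$ and $U_y$ at $y=0$. Then, using symmetry, apply it in $y$. This continues $U$ along any paths avoiding the poles, with type at most $1/4T$. So $F$ continues too and converges for $|t|<T$. After a closed circuit the coefficients still solve (2.2) and are holomorphic at $x=y$. By uniqueness they return to their initial values.

**Growth of $\tau$.** Split the operator (3.3) as $\mathbf P_x=\mathbf A-\mathbf N$. Here $\mathbf A$ has the kernel
$$\frac x2\big[p(x(\theta+\theta'))-p(x(\theta'-\theta))\big],$$
and $\mathbf N$ is the Volterra operator with kernel $xp_o(x(\theta-\theta'))$ for $\theta>\theta'$, where $p_o$ is the odd part of $p$. Since $\det(1-\mathbf N)=1$,
$$\tau=\det\big(1+(1-\mathbf N)^{-1}\mathbf A\big).$$

The operator $(1-\mathbf N)^{-1}-1$ has the Volterra kernel $xh(x(\theta-\theta'))$, where $h-p_o*h=p_o$, so that $h\in\mathcal E_T$. Hence the kernel of $(1-\mathbf N)^{-1}\mathbf A$ is entire in $\theta'$ and is bounded by $M=e^{C(1+|x|^2)}$ for $|\theta'|\le2$. Its first $j$ Taylor terms in $\theta'$ give an operator of rank at most $j$, with an error of norm at most $2^{1-j}M$. This bounds the $(j+1)$-th singular value. Therefore
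$$\log|\tau(x)|\le\sum_{j\ge0}\log(1+2^{1-j}M)\le C(1+\log M)^2\le C(1+|x|^4). \tag{3.8}$$
We have established the following.

**Theorem 1.** *Let $V$ be analytic near $0\in\mathbb C$, and let $0<T\le\infty$. The following are equivalent:*

*(a) $F$ converges locally uniformly for $|t|<T$ and $x,y$ near $0$;*

*(b) the two series $B_0,B_1$ converge for $|t|<T$;*

*(c) $V=-2(\log\tau)''$, where $\tau$ is given by (3.3), (3.4) with $p\in\mathcal E_T$ and $p(0)=0$.*

*In this case $p$ is unique, $\tau$ is entire of order at most four, and $V$ is meromorphic in $\mathbb C$. The function $F$ is single-valued and holomorphic for $|t|<T$ and all $x,y$ off the poles. Every pair of series convergent for $|t|<T$, with $B_0(0)=1$ and $B_1(0)=0$, belongs to exactly one potential.*

## 4 Potentials with inverse-square poles

Now let $d$ be arbitrary. Suppose that $V$ is meromorphic in a connected domain and that the expansion converges somewhere in it. Let $x_*$ be a smooth point of the polar set $\Sigma$, near which the pole has order at most two. Assume that the normal $\nu$ at $x_*$ is non-isotropic, so that we can take $\nu^2=1$.

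**The coefficients do not branch.** Choose orthonormal coordinates $(z,\xi)$ centred at $x_*$, in which $\Sigma$ is $z=O(|\xi|^2)$. For small $\epsilon$ the potential is holomorphic in
$$\epsilon/2<|z|<2\epsilon,\qquad |\xi|<(1+7\kappa)\epsilon.$$
By Lemma 1, $U$ is entire in $\omega$ for $x,y$ in the convex part $|z-\epsilon|<\epsilon/2$ of this set.

Let $y$ lie near $(5\epsilon/4,0)$. By Lemma 2 we can continue $U$ once around $|z|=\epsilon$ and then to $x=y$, keeping $|\xi|<\epsilon$. Uniqueness for (2.2) shows that the $a_n$ return to their initial values. So they are single-valued near $\{|z|=\epsilon,\ |\xi|<\epsilon\}$. Since $U$ stays entire in $\omega$, we have there, locally uniformly,
$$(|a_n|/n!)^{1/n}\to0. \tag{4.1}$$

Consider the lines joining $y=(z_y,\xi_y)$ to points near $x_*$. On each of them the disc $|z|\le\epsilon$ meets $\Sigma$ once, transversally, and (2.2) reads
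$$\frac d{dz}\big[(z-z_y)^na_n\big]=-(z-z_y)^{n-1}La_{n-1}.$$
If $a_{n-1}$ is meromorphic in the union of these discs, the right side has zero residue, because $a_n$ is single-valued on the boundary circles. By induction, $a_n$ is meromorphic there, with a pole of order at most $n$ on $\Sigma$.

**The leading coefficient.** Introduce normal coordinates $x=X(\eta)+\zeta\nu(\eta)$, where $X(\eta)$ runs over $\Sigma$. Write $V=g\zeta^{-2}+\dots$ and $a_n=b_n\zeta^{-n}+\dots$. Put $\rho=(X-y,\nu)$, which is nonzero. The most singular terms of (2.2) give $n\rho b_n=(g-n(n-1))b_{n-1}$. Thus
$$b_n=\frac1{n!\,\rho^n}\prod_{j=1}^n\big(g-j(j-1)\big).$$
The same product appears for $g/x^2$ in [Slobodenyuk 1998].

If no factor vanishes at $x_*$, then $|b_n|\ge c^nn!$. This contradicts (4.1), by the maximum principle for $\zeta^na_n$ on the disc through $x_*$. The argument applies at all nearby points of $\Sigma$. Hence $g=m(m+1)$ with a constant integer $m\ge0$, and $b_m\ne0$.

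For this $g$, the operator $L$ takes a pole of order $m$ to a pole of order at most $m+1$. So every $a_n$ has a pole of order at most $m$.

**The remaining conditions.** We adapt the Frobenius analysis of [Duistermaat 1986, Berest 1998, Chalykh 1999]. Let $J$ be the Jacobian of the normal coordinates. For $\phi=J^{1/2}\Phi$ the heat equation becomes
$$\phi_{\zeta\zeta}-m(m+1)\zeta^{-2}\phi=\Big(\partial_t+\sum_{l\ge-1}\zeta^lA_l\Big)\phi .$$
The $A_l$ are differential operators in $\eta$, independent of $t$ and $y$. The second-order part of $\sum\zeta^lA_l$ is $-G^{ik}\partial_i\partial_k$, where $G_{ik}$ is the metric on the surfaces $\zeta=\text{const}$.

Substitution of $\phi=\sum_{j\ge0}\phi_j\zeta^{j-m}$ gives
$$j(j-2m-1)\phi_j=\partial_t\phi_{j-2}+\sum_{l\ge-1}A_l\phi_{j-2-l}. \tag{4.2}$$
These equations express $\phi_1,\dots,\phi_{2m}$ through $\phi_0$. At $j=2m+1$ they give $\mathcal P\phi_0=0$. Here $\mathcal P$ is a polynomial in $\partial_t$ whose coefficients are differential operators in $\eta$, independent of $y$.

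In fact $\mathcal P=0$. Up to a constant,
$$\phi_0=t^{m-d/2}e^{-(X-y)^2/4t}\big(J^{1/2}b_m+O(t)\big).$$
Give $\partial_t$ weight two and each $\partial_i$ weight one. The lowest power of $t$ in $\mathcal P\phi_0$ shows that the symbol of highest weight vanishes at the point with coordinates $(X-y)^2/4$ and $-(X-y,\partial_iX)/2$. Since $\rho\neq0$, these points fill an open set as $y$ varies. So that symbol is zero, and $\mathcal P=0$.

By (4.2), $\mathcal P$ is a sum over chains $0=j_0<j_1<\dots<j_q=2m+1$. A step of length two contributes $\partial_t+A_0$, and any other step of length $l+2$ contributes $A_l$. Each inner point contributes the negative factor $1/(j_i(j_i-2m-1))$.

Suppose that $A_{2l-1}$, with $0\le l\le m$, is the first nonzero operator of odd index. Every chain contains an odd step. So the power $\partial_t^{m-l}$ arises only from chains with one step of length $2l+1$ and $m-l$ steps of length two. These all have the same sign. The coefficient of $\partial_t^{m-l}$ is therefore a nonzero multiple of $A_{2l-1}$, a contradiction. Hence
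$$A_{-1}=A_1=\dots=A_{2m-1}=0.$$

If $m=0$, there is no pole at all. If $m\ge1$, the second-order part of $A_1=0$ gives $\partial_\zeta G_{ik}|_{\zeta=0}=2(\partial_i\nu,\partial_kX)=0$. Thus $\nu$ is constant and $\Sigma$ is flat. For $l\ne0$ the operator $A_l$ is then just the Laurent coefficient of $V$. We have proved the following.

**Theorem 2.** *Let $V$ be meromorphic in a connected domain of $\mathbb C^d$, and let the expansion converge near one of its points. Then every non-isotropic polar component of order at most two lies in a hyperplane. In the normal coordinate $\zeta$, at its generic points,*
$$V=\frac{m(m+1)}{\zeta^2}+\sum_{l\ge0}V_l(\eta)\zeta^l,\qquad V_1=V_3=\dots=V_{2m-1}=0, \tag{4.3}$$
*where $m$ is a positive integer.*

Isotropic poles have to be excluded. For $V=f(x_1+ix_2)$ with any analytic $f$, one has $F=\exp\big(-t\int_0^1V(y+s(x-y))\,ds\big)$.

## 5 Many-body potentials

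Let $\alpha_1,\dots,\alpha_N$ be pairwise non-proportional vectors with $\alpha_i^2=1$. For each $i$, let $Z_i\subset\mathbb C$ be a set whose points have mutual distances bounded below. Consider the hyperplanes $(\alpha_i,x)=z$ with $z\in Z_i$. Denote their complement by $\Omega$, and put
$$\varrho(x)=\min_{i}\min_{z\in Z_i}|(\alpha_i,x)-z|.$$
We take $V$ holomorphic in $\Omega$, with
$$|V(x)|\le C\big((1+|x|)^{2\gamma}+\varrho(x)^{-2}\big),\qquad 0\le\gamma\le1. \tag{5.1}$$

By Theorem 2, convergence requires (4.3) on every hyperplane, with $m=0$ where there is no pole. We now assume these conditions and prove convergence. By (5.1), all the integers $m$ are bounded by some $m_0$. Let $\delta$ be an entire function that vanishes to order $m_0+1$ on the hyperplanes and nowhere else.

**The poles of $a_n$ have bounded order.** As in [Chalykh 1998], let $\mathcal Q$ be the space of functions holomorphic in $\Omega$ whose Laurent series at each hyperplane contain only $\zeta^{-m},\zeta^{-m+2},\dots,\zeta^m$ and powers above $m$. The operator $-\partial_\zeta^2+m(m+1)\zeta^{-2}$ kills $\zeta^{-m}$ and $\zeta^{m+1}$, and the odd terms of $V$ begin with $\zeta^{2m+1}$. Hence $L\mathcal Q\subset\mathcal Q$. Since $f=\delta e^{(k,x)}$ lies in $\mathcal Q$, all the functions $\delta L^jf$ are entire.

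In $\Omega$ we have the identity of formal series
$$\sum_j\frac{(-t)^j}{j!}L^jf(x)=e^{t\Delta_h}\big[F(t;x,x+h)f(x+h)\big]_{h=0}.$$
Indeed, the right side is the Laplace expansion of $\int\Phi f\,dy$, so both sides solve the heat equation with initial value $f$. Put $H=\delta(x)F(t;x,x+h)\delta(x+h)$. For our $f$ the identity becomes
$$\delta(x)e^{-(k,x)}\sum_j\frac{(-t)^j}{j!}L^jf=e^{tk^2}\big(e^{t\Delta_h}H\big)\big|_{h=2tk}.$$

The substitution $h=2tk$ sends distinct monomials in $t,h$ to distinct monomials in $t,k$. So all Taylor coefficients of $e^{t\Delta_h}H$ in $t,h$ are entire in $x$. Applying $e^{-t\Delta_h}$, we get the same for $H$.

Let $x_*$ lie on exactly one hyperplane. Cauchy bounds for these coefficients hold on small circles around the hyperplane, and pass inside by the maximum principle. Thus $\delta(x)\delta(y)a_n$ is holomorphic near $(x_*,x_*)$.

We now show by induction that $\delta(x)a_n$ is holomorphic on $\mathbb C^d\times\Omega$. Assume this for $a_{n-1}$. Let $x$ be a generic point of a hyperplane and let $y\in\Omega$. The residue at $s=1$ of the integrand of (2.3) is holomorphic in $(x,y)$ on a connected set. Near $(x_*,x_*)$ it vanishes, because the integrand there is the derivative of the meromorphic function $-s^na_n$. So it vanishes identically.

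After rescaling $s$, this applies to every crossing of a generic line with the hyperplanes. Hence (2.3) is independent of the path from $0$ to $1$ avoiding the poles. By continuity the same holds for all lines, and (2.3) defines $a_n$ on $\Omega\times\Omega$. Its Laurent coefficients in $\zeta$ of order below $-m_0-1$ vanish near $(x_*,x_*)$, hence everywhere. Singularities of codimension two are removable, which completes the induction.

**Estimate of $L$.** Fix $n$, and let $y$ range over a compact subset of $\Omega$. Put
$$\epsilon=\epsilon_0n^{-\gamma/(1+\gamma)},$$
where $\epsilon_0$ is small and independent of $n$. Define
$$\|f\|_R=\sup\{|f(x)|:\ |x-y|\le R,\ \varrho(x)\ge\epsilon\}.$$

Let $\delta f$ be entire, $|x-y|\le R$, and $\varrho(x)\ge c\epsilon$ with a fixed $c>0$. Fix a vector $e$ with all $|(\alpha_i,e)|\ge1$. On the disc $x+\lambda e$, $|\lambda|\le(2N+2)\epsilon$, at most one form $(\alpha_i,\cdot)-z$ from each family takes values of modulus below $\epsilon$. Each of these forms excludes an interval of radii of length at most $2\epsilon$. So $\varrho\ge\epsilon$ on some circle $|\lambda|=\text{const}$.

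Multiply $f$ by the $(m_0+1)$-th powers of these forms. The forms have modulus at most $C\epsilon$ on the disc and at least $c\epsilon$ at its centre. The maximum principle gives $|f(x)|\le C\|f\|_{R+C\epsilon}$.

For $R=O(1+n\epsilon)$, condition (5.1) gives $|V(x)|\le C\epsilon^{-2}$. Together with Cauchy's inequality this yields
$$|Lf(x)|\le C\epsilon^{-2}\|f\|_{R+C_1\epsilon}, \tag{5.2}$$
where $C_1$ depends only on the $\alpha_i$.

**Choice of the path.** Let $\varrho(x),\varrho(y)\ge\epsilon$. Number the families so that $\mu_i=|(\alpha_i,x-y)|$ is nondecreasing, and ignore those with $\mu_i=0$. In the $s$-plane, the poles of family $i$ lie at distance at least $\epsilon/\mu_i$ from $0$ and $1$. Surround them by discs of radius $10^{-i}\epsilon/\mu_i$. The discs of one family are disjoint.

Start with the path $s(\theta)=\theta$, $0\le\theta\le1$. For $i=1,\dots,N$ in turn, replace each piece lying inside a disc of family $i$ by the shorter boundary arc. Traverse the arc at constant speed over the same interval of $\theta$. Step $i$ multiplies the maximal speed by at most $\pi/2$. It moves a point $s$ by at most $2\cdot10^{-i}\epsilon/\mu_i$, and also by at most $3\cdot10^{-i}|1-s|$.

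Because of the ordering, the later steps change the forms of family $i$ by at most $\frac29 10^{-i}\epsilon$ in total. On the final path, therefore,
$$\varrho\big(y+s(x-y)\big)\ge\tfrac12 10^{-N}\epsilon,\qquad |s'|\le(\pi/2)^N,\qquad |s-\theta|\le\tfrac12(1-\theta).$$
In particular $|s|\le(1+\theta)/2$, so that $\int|s|^{j-1}|ds|\le C/j$.

Using this path in (2.3) and applying (5.2), we obtain for $j\le n$
$$\|a_j\|_R\le\frac{C}{j\epsilon^2}\,\|a_{j-1}\|_{R+C_1\epsilon}.$$
Starting from a fixed $R$, all radii in $n$ iterations are $O(1+n\epsilon)$. Hence $\|a_n\|_R\le(C\epsilon^{-2})^n/n!$, and we arrive at the following.

**Theorem 3.** *For a potential satisfying (5.1), the expansion is convergent if and only if (4.3) holds at every polar hyperplane. In that case the $a_n$ are single-valued on $\Omega\times\Omega$, and on compact subsets*
$$|a_n(x,y)|\le C^n\,(n!)^{-(1-\gamma)/(1+\gamma)}.$$
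*Thus $F$ is entire in $t$ for $\gamma<1$, and is of exponential type for $\gamma=0$.*

Consider, for instance, the Calogero–Moser potentials [Olshanetsky 1983]
$$V=\sum_{\alpha>0}g_\alpha\,\alpha^2\,\wp\big((\alpha,x)\big).$$
Here $\alpha$ runs over the positive roots of a reduced crystallographic root system, and $g_\alpha$ is invariant under the Weyl group. Condition (5.1) holds with $\gamma=0$. Reflection in a polar hyperplane permutes the arguments of $\wp$ up to signs and periods, so $V$ is even in $\zeta$.

Hence *the expansion is convergent exactly when every $g_\alpha$ equals $m_\alpha(m_\alpha+1)$ with integer $m_\alpha$, and it then converges for all $t$.* The same holds with $z^{-2}$, $\sin^{-2}z$ or $\sinh^{-2}z$ in place of $\wp(z)$.

## 6 Further examples and the allowed charges

We return to $d=1$. In Theorem 1, the choice $p(s)=s$ gives $P=\min(x,s)$, $\tau=\cosh x$ and $V=-2/\cosh^2x$. Equation (3.7) gives $u=\cosh s$, that is, $a_n(0,0)=2^n/(2n-1)!!$. This agrees with [Slobodenyuk 1998]. The choice $B_0=1+\sum_{n\ge1}t^{n!}$, $B_1=0$ gives a potential of a different kind, for which $|t|=1$ is a natural boundary.

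For the usual classes of potentials the answer is explicit. Suppose the expansion converges. By Theorem 1, $V$ has only double poles $z_j$, and by Theorem 2 they satisfy (4.3). The zeros of $\tau$ then have multiplicities $m_j(m_j+1)/2$.

If $V$ has finitely many poles, divide $\tau$ by the corresponding powers of $x-z_j$. If it has finitely many modulo one period $\pi$, or modulo a lattice, use instead $\sin(x-z_j)$ or the Weierstrass function $\sigma(x-z_j)$. The quotient is entire, has no zeros, and has order at most four. By Hadamard's factorization theorem its logarithm is a polynomial of degree at most four. It contributes to $V$ a polynomial of degree at most two, which must be constant if $V$ is periodic. Theorem 3 supplies the converse, and we obtain the following.

**Theorem 4.** *Let $V$ be meromorphic in $\mathbb C$. Suppose that it has finitely many poles, or is $\pi$-periodic with finitely many poles in a period strip, or is elliptic. Its expansion converges if and only if (4.3) holds at each pole and, respectively,*
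$$V=ax^2+bx+c+\sum_j\frac{m_j(m_j+1)}{(x-z_j)^2},$$
$$V=c+\sum_j\frac{m_j(m_j+1)}{\sin^2(x-z_j)},$$
$$V=c+\sum_jm_j(m_j+1)\,\wp(x-z_j).$$
*In particular, the only entire potentials with convergent expansion are the polynomials of degree at most two.*

Conditions (4.3) say that all solutions of $L\psi=\lambda\psi$ are meromorphic for every $\lambda$ [Duistermaat 1986, Proposition 3.3]. An elliptic potential has this property exactly when it is finite-gap [Gesztesy 1996]. So among elliptic potentials, convergence singles out the finite-gap ones.

Finally, let $V=gW$, where $W$ is not a polynomial of degree at most two. If the expansion converges for one $g\ne0$, then $W$ is meromorphic by Theorem 1 and has a pole by Theorem 4. If $c_0$ is the leading coefficient at this pole, (4.3) requires $gc_0=m(m+1)$.

Suppose infinitely many $g$ are allowed. Then $m$ is unbounded at each pole, so $W$ is even about each pole. Place one pole at $0$. Twice any other pole is then a period, so the poles are half-periods. The group of periods has rank $0$, $1$ or $2$, and Theorem 4 applies in each case. This gives our last result.

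**Theorem 5.** *Let $W$ be analytic near a point of $\mathbb C$ and not a polynomial of degree at most two. There is a number $c_0\neq0$ such that the expansion for $gW$ can converge only for*
$$g=m(m+1)/c_0,\qquad m=0,1,2,\dots$$
*If it converges for infinitely many $g$, then, after a complex change $W(x)\mapsto\beta^2W(\beta x+x_0)$, the function $W$ is one of*
$$b+ax^2+\frac{c_0}{x^2},\qquad b+\frac{c_0}{\sin^2x}+\frac{c_1}{\cos^2x},\qquad b+\sum_{i=0}^3c_i\,\wp(x-h_i),$$
*where the $h_i$ are the four half-periods, including $0$. For these potentials the expansion converges exactly when each $gc_i$ equals $m_i(m_i+1)$ with integer $m_i$.*

## 7 Conclusion

On the line, convergence of the Schwinger–DeWitt expansion is decided by two series at a single point. The potentials for which it holds are parametrized by one free entire function. They are all meromorphic with trivial monodromy, and apart from the quadratic ones they all have a quantized charge. The examples of [Slobodenyuk 1996, 1998] belong to the first two of the three families that can admit infinitely many charges.

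In several dimensions the problem is solved here for the class (5.1), which contains the rational, trigonometric and elliptic Calogero–Moser potentials. For $d\ge2$ we have not classified potentials with isotropic poles, poles of higher order or faster growth.
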